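\documentclass[oneside,leqno,11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\oiso}{\mathord{\cong}}
\newcommand{\oqiso}{\mathord{\sim}}
\DeclareMathOperator{\QE}{QE}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}
  {\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\dashv$}}
  {\end{proof}}
\numberwithin{equation}{section}

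\title[Isomorphism and quasi-isomorphism in all ranks]{Isomorphism and
  quasi-isomorphism of torsion-free abelian groups in all finite ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  For all $d,n\geq2$, isomorphism of torsion-free abelian groups of
  rank $d$ is Borel incomparable with quasi-isomorphism of
  torsion-free abelian groups of rank $n$. The case $d=n\geq3$ was
  conjectured by Coskey. Both relations are essentially free.
\end{abstract}

\maketitle

\section{Introduction}

This paper continues the work of Hjorth, Thomas and Coskey on the
difficulty of classifying torsion-free abelian groups of finite rank.
Baer found complete invariants in rank $1$. Hjorth \cite{hjorth}
showed that rank $2$ is strictly harder, and Thomas \cite{torsionfree}
showed that each further increase in rank makes the problem harder
again, whether the groups are classified up to isomorphism or up to
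quasi-isomorphism. So there are two increasing chains of
classification problems, which agree in rank $1$. We prove that above
rank $1$, no term of either chain is comparable with any term of the
other.

To make this precise, let $R(n)$ be the standard Borel space of
subgroups of $\QQ^n$ of rank $n$. Groups $A,B\in R(n)$ are
isomorphic iff $gA=B$ for some $g\in GL_n(\QQ)$. They are
\emph{quasi-equal}, written $A\approx B$, iff $mA\subset B$ and
$mB\subset A$ for some integer $m\geq1$. They are
\emph{quasi-isomorphic} iff $gA\approx B$ for some $g\in GL_n(\QQ)$.
We write $\oiso_n$ and $\oqiso_n$ for isomorphism and
quasi-isomorphism on $R(n)$. Both are Borel equivalence relations with
countable classes.

Given equivalence relations $E$ and $F$ on standard Borel spaces, a
\emph{Borel homomorphism} from $E$ to $F$ is a Borel map $f$ such that
$x\mathrel{E}y$ implies $f(x)\mathrel{F}f(y)$. It is a \emph{Borel
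reduction} if the converse implication holds too, and a \emph{weak
Borel reduction} if it is countable-to-one. We write $E\leq_BF$ and
$E\leq_B^wF$ when such maps exist. If $E$ has countable classes, then
the first condition implies the second. We call $E$ and $F$
\emph{Borel incomparable} if $E\not\leq_BF$ and $F\not\leq_BE$.

For a set $P$ of primes, a group $A$ is \emph{$P$-local} iff $qA=A$
for all primes $q\notin P$. Let $\oiso_{n,P}$ and $\oqiso_{n,P}$ be
the restrictions of our relations to the $P$-local groups. Let
$\oiso_{n,p}^k$ and $\oqiso_{n,p}^k$ be their restrictions to the
$\{p\}$-local groups of \emph{divisible rank} $k$, that is, those for
which the largest $\QQ_p$-subspace of $A\otimes\ZZ_p$ has dimension
$k$. The dependence of the local isomorphism problems on the primes
and on the rank was studied in \cite{plocal,slocal,coskeydim}. The
closest result to ours is due to Coskey \cite{coskey}. He proved that
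$\oiso_{n,p}^k$ and $\oqiso_{n,p}^k$ are Borel incomparable for $1\leq
k\leq n-2$, and deduced that isomorphism and quasi-isomorphism of
$p$-local groups of a fixed rank $n\geq3$ are incomparable. He
conjectured the same for $\oiso_n$ and $\oqiso_n$ when $n\geq3$. Our
first theorem proves this conjecture, includes rank $2$, and allows
the two ranks to differ.

\begin{thma}
  For all $d,n\geq2$, the relations $\oiso_d$ and $\oqiso_n$ are Borel
  incomparable.
\end{thma}

Small classes of groups already witness this. In the next theorem the
target consists of all groups of rank $n$, local or not.

\begin{thmb}
  Let $n\geq1$ be arbitrary.
  \begin{enumerate}
  \item If $P$ contains at least two primes, then
    $\oiso_{2,P}\not\leq_B\oqiso_n$.
  \item If $p$ is prime and $1\leq k\leq d-2$, then
    $\oiso_{d,p}^k\not\leq_B\oqiso_n$.
  \item If $P$ is infinite, then $\oqiso_{2,P}\not\leq_B^w\oiso_n$.
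  \end{enumerate}
\end{thmb}

The hypotheses of (a) and (b) cannot be weakened. Indeed,
$\oiso_{d,p}^k$ has one class when $k=0$ or $k=d$, and it equals
$\oqiso_{d,p}^k$ when $k=d-1$ by \cite[Theorem 4.4]{plocal}. In
particular, isomorphism and quasi-isomorphism agree on $p$-local
groups of rank $2$.

Our last result gives a property which the two chains share. A
countable Borel equivalence relation is \emph{essentially free} iff it
is Borel reducible to the orbit relation of a free Borel action of a
countable group. Thomas \cite{popa} proved that not every countable
Borel equivalence relation is essentially free. The question whether
$\oiso_n$ is essentially free is, we believe, also his, and we know of
no earlier answer.

\begin{thmc}
  For every $n$, both $\oiso_n$ and $\oqiso_n$ are essentially free.
\end{thmc}

Several of our tools come from earlier work. The cocycle attached to a
ring of quasi-endomorphisms and the hyperfiniteness of $\approx$ are
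from \cite{torsionfree}. Ioana's superrigidity theorem \cite{ioana}
was applied to these classification problems in \cite{coskey,slocal},
and profinite actions of $SL_2(\ZZ[1/\ell])$ were used in
\cite{slocal}. The superrigidity of the latter actions is due to
Drimbe, Ioana and Peterson \cite{dip}. The new ingredients are a
normal form for homomorphisms into $\oqiso_n$ which is valid for every
$n$ (Theorem~\ref{thm_normal}), a lemma that controls arbitrary rings
of quasi-endomorphisms at large primes (Lemma~\ref{lem_local}), and
the cocycle \eqref{eqn_beta}.

The paper is arranged in the following way. Section 2 describes the
measure-preserving actions that we use, and Section 3 collects the
superrigidity results that apply to them. In Section 4 we describe a
group by its completions at all primes, and prove
Theorem~\ref{thm_normal} and Lemma~\ref{lem_local}. Section 5 contains
the proofs of Theorems A, B and C.

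\section{Ergodic theory of profinite actions}

This section sets up the actions from which all of our examples are
built. Throughout the paper, $q$ ranges over the primes, and ``for
large $q$'' means for all but finitely many of them.

\subsection*{The acting groups}

Fix $d\geq2$. Put $K_q=SL_d(\ZZ_q)$ and $K=\prod_qK_q$, and let $\mu$
be the Haar probability measure on $K$. Let $K(m)$ be the kernel of
the reduction map $K\to SL_d(\ZZ/m\ZZ)$. These open subgroups form a
neighborhood basis at the identity, and $K(m)$ contains $\prod_{q\nmid
m}K_q$. The diagonal copy of $SL_d(\ZZ)$ is dense in $K$. We write
$\Lambda(m)=SL_d(\ZZ)\cap K(m)$.

When $d=2$ we need a larger acting group, and for this purpose we fix
an auxiliary prime $\ell$. Define
\[
  (\Gamma,K')=
  \begin{cases}
    \bigl(SL_d(\ZZ),\ K\bigr)&\text{if }d\geq3,\\
    \bigl(SL_2(\ZZ[1/\ell]),\ \prod_{q\neq\ell}K_q\bigr)&\text{if }d=2.
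  \end{cases}
\]
In both cases $\Gamma$ is a dense subgroup of $K'$. Its translation
action on $K'$ is therefore free, ergodic and \emph{profinite}, that
is, an inverse limit of actions on finite sets.

Call a subgroup $H=\prod_qH_q$ of $K$ \emph{admissible} if each $H_q$
is closed in $K_q$ and, in case $d=2$, we have $H_\ell=K_\ell$. Then
$X=K/H$ is a homogeneous space for $K'$, so $\Gamma$ acts ergodically
on $X$ with the image of $\mu$. We write $E_\Gamma$ for the orbit
relation and $x_0$ for the base point $H\in X$.

We shall use Steinhaus's theorem in the following form.

\begin{lem}
  \label{lem_steinhaus}
  Let $Z\subset K$ be a Borel set of positive measure. There is an $m$
  such that for each $h\in K(m)$, some $z\in Z$ satisfies $zh\in Z$.
\end{lem}

\begin{proof}
  The function $h\mapsto\mu(Z\cap Zh^{-1})$ is continuous, and it is
  positive at the identity.
\end{proof}

\subsection*{Strong ergodicity}

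A Borel equivalence relation is \emph{hyperfinite} iff it is the union
of an increasing sequence of Borel equivalence relations with finite
classes.

\begin{prop}
  \label{prop_strong}
  Let $F$ be a hyperfinite relation on $Y$, and let $u:K(m)\to Y$ be
  Borel. Suppose that $u(\gamma z)\mathrel{F}u(z)$ for all
  $\gamma\in\Lambda(m)$ and almost all $z$. Then a conull subset of
  $K(m)$ is sent by $u$ into one $F$-class.
\end{prop}

\begin{proof}
  The action of $SL_d(\ZZ)$ on $K$ has spectral gap. For $d\geq3$ this
  follows from property (T), and for $d=2$ from Selberg's theorem (see
  \cite[Chapters 3 and 4]{lubotzky}). So the action is strongly
  ergodic. By a theorem of Jones and Schmidt (see \cite[Theorem
  A2.2]{hk}), every Borel homomorphism from its orbit relation to a
  hyperfinite relation sends a conull set into one class.

  Choose representatives $\gamma_i\in SL_d(\ZZ)$ for $K/K(m)$,
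  including $1$, and extend $u$ to $K$ by $u(\gamma_iz)=u(z)$. For
  $\gamma\in SL_d(\ZZ)$, each $\gamma\gamma_i$ lies in some
  $\gamma_j\Lambda(m)$. Hence, after a change on an invariant null
  set, the extension is such a homomorphism.
\end{proof}

\subsection*{Example: Grassmann spaces}

Let $1\leq k<d$, and let $p$ be a prime, with $p\neq\ell$ if $d=2$.
The group $K_p$ is transitive on the set $Gr_k\QQ_p^d$ of
$k$-dimensional subspaces of $\QQ_p^d$. Thus $Gr_k\QQ_p^d=K/H$, where
$H_p$ is the stabilizer of $x_0=\QQ_pe_1\oplus\cdots\oplus\QQ_pe_k$
and $H_q=K_q$ for $q\neq p$. This $H$ is admissible.

In each affine chart, the invariant measure is equivalent to additive
Haar measure. So $GL_d(\QQ_p)$ preserves the null sets, and proper
Zariski closed subsets are null. Call $x\in Gr_k\QQ_p^d$
\emph{generic} if the only elements of $GL_d(\QQ)$ fixing it are
scalars. The fixed set of a nonscalar matrix is a proper Zariski
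closed subset, so almost every $x$ is generic.

\section{Two superrigidity theorems}

In this section we quote two theorems. The first turns cocycles into
group homomorphisms, and the second turns group homomorphisms into
algebraic representations. We keep the notation $\Gamma,K'$ of
Section 2. A \emph{cocycle} is a Borel map $\alpha$ from $\Gamma\times
K'$ to a group such that
$\alpha(\gamma\gamma',z)=\alpha(\gamma,\gamma'z)\alpha(\gamma',z)$
almost everywhere.

\begin{thm}[{\cite[Theorem B]{ioana} for $d\geq3$;
    \cite[Corollary B]{dip} for $d=2$}]
  \label{thm_cocycle}
  Let $\alpha:\Gamma\times K'\to\Delta$ be a cocycle into a countable
  group. There are an open subgroup $K_0\leq K'$, a homomorphism
  $\phi:\Gamma\cap K_0\to\Delta$ and a Borel map $b:K_0\to\Delta$ such
  that
  \[b(\gamma z)\,\alpha(\gamma,z)\,b(z)^{-1}=\phi(\gamma)\]
  for all $\gamma\in\Gamma\cap K_0$ and almost all $z\in K_0$.
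\end{thm}

The cited results say that $\alpha$ is cohomologous to a cocycle
depending only on $\gamma$ and on the image of $z$ in a finite
quotient $K'/K_0$. The statement above is the restriction of this to
the identity coset.

By a \emph{rational representation} we mean a morphism of algebraic
groups defined over $\QQ$.

\begin{thm}[{\cite[\S\S14, 16]{bms} for $d\geq3$;
    \cite[\S2]{serre} for $d=2$}]
  \label{thm_bms}
  Every subgroup $\Gamma_0\leq\Gamma$ of finite index contains a
  principal congruence subgroup of $\Gamma$, and hence some
  $\Lambda(m)$. Every homomorphism $\Gamma_0\to GL_r(\QQ)$ agrees on a
  subgroup of finite index with a rational representation $SL_d\to
  GL_r$.
\end{thm}

Our homomorphisms will take values in the following quotients. For a
unital $\QQ$-subalgebra $S\subset M_n(\QQ)$, put
\[N_S=\{g\in GL_n(\QQ):gSg^{-1}=S\},\qquad Q_S=N_S/S^\times.\]
Let $\mathbf N_S$ be the normalizer of $S$ in the algebraic group
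$GL_n$, so that $N_S=\mathbf N_S(\QQ)$. We say that a rational
representation $\rho:SL_d\to GL_n$ \emph{normalizes} $S$ if its image
lies in $\mathbf N_S$.

\begin{cor}
  \label{cor_lift}
  Let $\Gamma_0\leq\Gamma$ have finite index, and let
  $\phi:\Gamma_0\to Q_S$ be a homomorphism. There are a rational
  representation $\rho:SL_d\to GL_n$ normalizing $S$ and an $m$ with
  $\Lambda(m)\leq\Gamma_0$ such that
  $\phi(\gamma)=\rho(\gamma)S^\times$ for all $\gamma\in\Lambda(m)$.
\end{cor}

\begin{proof}
  The algebraic group of units of $S$ is a closed normal
  $\QQ$-subgroup of $\mathbf N_S$. It is therefore the kernel of a
  rational representation $\pi:\mathbf N_S\to GL_r$ (see \cite[Theorem
  5.6]{borel}), and $\pi$ embeds $Q_S$ in $GL_r(\QQ)$. By
  Theorem~\ref{thm_bms}, the map $\pi\circ\phi$ agrees on some
  $\Lambda(m)\leq\Gamma_0$ with a rational representation $\sigma$ of
  $SL_d$. Since $\Lambda(m)$ is Zariski dense, $\sigma$ takes values
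  in the closed subgroup $\pi(\mathbf N_S)$.

  In characteristic zero, $d\pi:\Lie\mathbf N_S\to\Lie\pi(\mathbf
  N_S)$ is onto. Its pullback along $d\sigma$ is a surjection from a
  finite-dimensional Lie algebra over $\QQ$ to $\mathfrak{sl}_d(\QQ)$,
  which splits by Levi's theorem. So $d\sigma$ lifts to a homomorphism
  $\mathfrak{sl}_d(\QQ)\to\Lie\mathbf N_S$. As $SL_d$ is semisimple
  and simply connected, this lift is the differential of a rational
  representation $\rho:SL_d\to\mathbf N_S$. Finally
  $\pi\circ\rho=\sigma$, because the two have the same differential
  and $SL_d$ is connected.
\end{proof}

\section{Completion at all primes}

In this section we recall the Kurosh--Malcev description of a group by
its completions (see \cite[\S93]{fuchs}). We use it to describe all
Borel homomorphisms from the relations $E_\Gamma$ of Section 2 to
$\oqiso_n$.

\subsection*{The completions of a group}

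An open subgroup $M\leq\QQ_q^n$ is closed, and hence is a
$\ZZ_q$-module. The compact ones are called \emph{lattices}, and there
are countably many of them. Let $V(M)$ be the largest $\QQ_q$-subspace
contained in $M$. By compactness of the unit sphere, an unbounded
closed $\ZZ_q$-submodule of a finite-dimensional space contains a
line. So $M/V(M)$ is bounded, and there is a least $j\geq0$ with
$M\subset V(M)+q^{-j}\ZZ_q^n$. For this $j$, define the lattice
$L(M)=M\cap q^{-j}\ZZ_q^n$. Then
\begin{equation}
  \label{eqn_decompose}
  M=V(M)+L(M),\qquad L(gM)=gL(M)\quad\text{for }g\in GL_n(\ZZ_q).
\end{equation}
For $A\in R(n)$, the \emph{completion} $A_q$ is the $\ZZ_q$-span of
$A$ in $\QQ_q^n$. If open subgroups are coded by their intersections
with $\QQ^n$, then all of these operations are Borel.

\begin{prop}
  \label{prop_completion}\leavevmode
  \begin{enumerate}
  \item The map $A\mapsto(A_q)_q$ is a bijection, preserving and
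    reflecting inclusion, from $R(n)$ to the families of open
    subgroups $M_q\leq\QQ_q^n$ with $M_q\supset\ZZ_q^n$ for large $q$.
  \item $A\approx B$ iff $V(A_q)=V(B_q)$ for all $q$ and $A_q=B_q$ for
    large $q$.
  \item \textup{(Thomas \cite{torsionfree})} The relation $\approx$
    has countable classes and is hyperfinite.
  \end{enumerate}
\end{prop}

\begin{proof}
  (a) Each $A\in R(n)$ contains some $m\ZZ^n$. Likewise, each family
  as in the statement satisfies $M_q\supset m\ZZ_q^n$ for some $m$ and
  all $q$. Now $\QQ^n/m\ZZ^n=\bigoplus_q\QQ_q^n/m\ZZ_q^n$, and a
  subgroup of this torsion group is the direct sum of its primary
  parts.

  (b) If $mA\subset B$ and $mB\subset A$, then $V(A_q)=V(B_q)$ for all
  $q$, and $A_q=B_q$ for $q\nmid m$. Conversely, if $V(A_q)=V(B_q)$,
  then by \eqref{eqn_decompose} some power of $q$ multiplies each of
  $A_q,B_q$ into the other. Let $m$ be the product of these powers
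  over the finitely many $q$ with $A_q\neq B_q$, and apply (a).

  (c) The classes are countable by (b) and \eqref{eqn_decompose}.
  Also, $\approx$ is the increasing union over $j$ of the smooth
  relations ``$V(A_q)=V(B_q)$ for all $q$, and $A_q=B_q$ for all
  $q>j$.'' A countable Borel equivalence relation which is an
  increasing union of smooth ones is hyperfinite \cite[Theorem
  5.1]{djk}.
\end{proof}

Let $\Af$ be the ring of finite adeles. Thus $GL_n(\Af)$ consists of
the sequences $g=(g_q)$ with $g_q\in GL_n(\QQ_q)$ for all $q$ and
$g_q\in GL_n(\ZZ_q)$ for large $q$. By
Proposition~\ref{prop_completion}, the formula
\[(gA)_q=g_qA_q\]
defines a Borel action of $GL_n(\Af)$ on $R(n)$. It extends the action
of $GL_n(\QQ)$, and $A\approx B$ implies $gA\approx gB$. A rational
representation $\rho:SL_d\to GL_n$ satisfies $\rho(K_q)\subset
GL_n(\ZZ_q)$ for large $q$, since its defining polynomials involve
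finitely many denominators. So it maps $SL_d(\Af)$, and in particular
$K$, into $GL_n(\Af)$.

\subsection*{Quasi-endomorphisms}

The ring of \emph{quasi-endomorphisms} of $A\in R(n)$ is
\[\QE(A)=\{s\in M_n(\QQ):msA\subset A\text{ for some }m\geq1\}.\]
It is one of the countably many unital subalgebras of $M_n(\QQ)$, and
it depends only on the $\approx$-class of $A$. Directly from the
definitions, for $g\in GL_n(\QQ)$ we have
\begin{equation}
  \label{eqn_QE}
  \QE(gA)=g\QE(A)g^{-1},\qquad gA\approx A\iff g\in\QE(A)^\times.
\end{equation}
Let $R_S$ be the Borel set of $A$ with $\QE(A)=S$. If $A,B\in R_S$
are quasi-isomorphic, then by \eqref{eqn_QE} the set
\[\alpha_S(B,A)=\{g\in GL_n(\QQ):gA\approx B\}\]
is an element of $Q_S$. The map $\alpha_S$ is Borel and satisfies
$\alpha_S(C,B)\alpha_S(B,A)=\alpha_S(C,A)$. Moreover,
$\alpha_S(B,A)=1$ iff $A\approx B$.

When $S$ is understood, we write $\cO=S\cap M_n(\ZZ)$. We also write
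$S_q$ for the $\QQ_q$-span of $S$, and $\cO_q$ for the $\ZZ_q$-span of
$\cO$. As $\cO$ is a direct summand of the group $M_n(\ZZ)$, we have
$\cO_q=S_q\cap M_n(\ZZ_q)$. As $\cO$ is finitely generated, every
$A\in R_S$ satisfies $m\cO A\subset A$ for some $m$. Hence
\begin{equation}
  \label{eqn_order}
  A\in R_S\implies \cO A\approx A,\text{ and }
  \cO_qA_q\subset A_q\text{ for large }q.
\end{equation}

\subsection*{A normal form for homomorphisms}

The next theorem says that on a set of positive measure, a
homomorphism into $\oqiso_n$ is an orbit map up to quasi-equality. The
device of multiplying by $\rho(z)^{-1}$ in its proof is the one used
in \cite[\S2]{coskey} for maps between Grassmann spaces.

\begin{thm}
  \label{thm_normal}
  Let $H\leq K$ be admissible, and let $f:K/H\to R(n)$ be a Borel
  homomorphism from $E_\Gamma$ to $\oqiso_n$. There are a subalgebra
  $S\subset M_n(\QQ)$, a rational representation $\rho:SL_d\to GL_n$
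  normalizing $S$, a group $A\in R(n)$ and a compact set $Z\subset K$
  of positive measure with the following properties.
  \begin{enumerate}
  \item For all $z\in Z$, we have $f(zx_0)\approx\rho(z)A$ and
    $\QE(f(zx_0))=S$.
  \item Let $q$ be any prime and $\mathbf G$ a connected algebraic
    $\QQ$-subgroup of $SL_d$. If $H_q$ contains an open subgroup of
    $\mathbf G(\QQ_q)$, then $V(A_q)$ is invariant under $\rho(\mathbf
    G(\QQ_q))$.
  \item For large $q$, the module $A_q$ is invariant under
    $\rho(H_q)$.
  \end{enumerate}
\end{thm}

\begin{proof}
  The conjugacy class of $\QE(f(x))$ is a $\Gamma$-invariant function
  of $x$ with countably many values. By ergodicity, there are a
  subalgebra $S$ and a Borel map $c:K/H\to GL_n(\QQ)$ such that
  $f_1(x):=c(x)f(x)$ lies in $R_S$ for all $x$ in an invariant conull
  set. Then
  \[\alpha(\gamma,z)=\alpha_S\bigl(f_1(\gamma zx_0),f_1(zx_0)\bigr)\]
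  defines, almost everywhere, a cocycle $\Gamma\times K'\to Q_S$.

  Let $K_0,\phi,b$ be given by Theorem~\ref{thm_cocycle}, and then let
  $\rho,m$ be given by Corollary~\ref{cor_lift}. Passing to a multiple
  of $m$, we may assume that $K(m)$ projects into $K_0$. Compose $b$
  with this projection and with a set-theoretic section $Q_S\to N_S$
  to obtain $\tilde b:K(m)\to N_S$. Put $f_2(z)=\tilde b(z)f_1(zx_0)$.
  For $\gamma\in\Lambda(m)$ and almost all $z\in K(m)$, we have
  $f_2(z)\in R_S$ and $\alpha_S(f_2(\gamma
  z),f_2(z))=\rho(\gamma)S^\times$. In other words,
  \[f_2(\gamma z)\approx\rho(\gamma)f_2(z).\]

  Using the adelic action, define $u(z)=\rho(z)^{-1}f_2(z)$. The last
  display gives $u(\gamma z)\approx u(z)$. By
  Propositions~\ref{prop_strong} and~\ref{prop_completion}(c), there
  is $A\in R(n)$ with $u(z)\approx A$ almost everywhere. Thus
  $f_2(z)\approx\rho(z)A$ and $f_2(z)\in R_S$ for almost all $z\in
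  K(m)$. Choose a compact set $Z$ of such $z$, of positive measure, on
  which $\tilde b(z)c(zx_0)$ has a constant value $g$. Replacing
  $S,\rho,A$ by $g^{-1}Sg$, $g^{-1}\rho(\cdot)g$, $g^{-1}A$, we
  obtain (a).

  Next, let $m'$ be given by Lemma~\ref{lem_steinhaus} for $Z$. If
  $h\in H\cap K(m')$, choose $z$ with $z,zh\in Z$. Since $zhx_0=zx_0$,
  part (a) yields $\rho(zh)A\approx\rho(z)A$. Therefore
  \begin{equation}
    \label{eqn_stab}
    \rho(h)A\approx A\quad\text{for all }h\in H\cap K(m').
  \end{equation}
  In particular, each $V(A_q)$ is invariant under the image of an open
  subgroup of $H_q$. Part (b) follows, since every open subgroup of
  $\mathbf G(\QQ_q)$ is Zariski dense in $\mathbf G$.

  For (c), define $h\in H\cap K(m')$ as follows. If $q\nmid m'$ and
  $A_q$ is not $\rho(H_q)$-invariant, choose $h_q\in H_q$ with
  $\rho(h_q)A_q\neq A_q$. Otherwise put $h_q=1$. By \eqref{eqn_stab}
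  and Proposition~\ref{prop_completion}(b), the first case occurs only
  finitely often.
\end{proof}

\subsection*{Invariant modules at large primes}

Two quasi-equal groups in $R_S$ are isomorphic exactly when an element
of $S^\times$ carries one to the other. The next lemma limits what
$S^\times$ can do at a large prime. It makes no assumption on the
structure of $S$, and this is why the target rank in Theorem B(c) can
be arbitrary. Let
$w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

\begin{lem}
  \label{lem_local}
  Let $\rho:SL_2\to GL_n$ be a rational representation normalizing
  $S$. For large $q$, depending only on $\rho$ and $S$, the following
  holds. Suppose that $M\leq\QQ_q^n$ is an open subgroup such that
  \begin{enumerate}
  \item[\textup{(i)}] $\cO_qM\subset M$,
  \item[\textup{(ii)}] $\rho(g)M=M$ for all upper triangular $g\in
    SL_2(\ZZ_q)$, and
  \item[\textup{(iii)}] $\rho(w)M=sM$ for some $s\in S_q^\times$.
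  \end{enumerate}
  Then $M$ is invariant under $\rho(SL_2(\ZZ_q))$.
\end{lem}

\begin{proof}
  Let $e_+,e_0,e_-\in M_n(\QQ)$ be the images under $d\rho$ of the
  standard basis of $\mathfrak{sl}_2$. Thus
  \[[e_0,e_\pm]=\pm2e_\pm,\qquad[e_+,e_-]=e_0,\qquad
    \rho(w)e_+\rho(w)^{-1}=-e_-.\]
  Let $J$ be the Jacobson radical of $S$, put $J^0=S$, and let $J_q^i$
  be the $\QQ_q$-span of $J^i$. The group $\rho(SL_2(\QQ))$ acts on
  $S$ by automorphisms, so it preserves each $J^i$. Hence $\ad e_\pm$
  and $\ad e_0$ preserve each $J^i$ as well. Let $W$ be the
  $(-2)$-eigenspace of $\ad e_0$ on $M_n(\QQ)$. We make the following
  choices over $\QQ$, before $q$ is specified.
  \begin{itemize}
  \item Write $e_+$ as a polynomial in
    $\rho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)=\exp
    e_+$. Write $e_0$ as a polynomial in $\rho(\diag(2,1/2))$, which
    acts by $2^j$ on the $j$-eigenspace of $e_0$.
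  \item Choose a polynomial $\Pi$ such that $\Pi(\ad e_0)$ is the
    projection onto $W$ along the other eigenspaces.
  \item Put $D=\ad e_-\circ\ad e_+$, and choose a polynomial $\Theta$
    such that $\Theta(D)D$ is the identity on $W$. This is possible
    because $D$ is invertible on $W$: in an irreducible
    $\mathfrak{sl}_2$-module, raising and then lowering multiplies a
    vector of weight $-2$ by a nonzero scalar.
  \item Choose $t\in S$ such that $\ad t$ and $\ad e_-$ induce the
    same map on $S/J$. This is possible because every derivation of a
    finite-dimensional semisimple $\QQ$-algebra is inner.
  \end{itemize}
  Let $q>\max(n,2)$ divide no denominator of a coefficient of these
  polynomials, or of an entry of $t$. Given $M$, consider the
  $\ZZ_q$-algebra
  \[\cE=\{y\in M_n(\QQ_q):yM\subset M\}.\]
  By (i) we have $t\in\cE$, and by (ii) we have $e_+,e_0\in\cE$.

  \begin{claim}
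    For every $i\geq0$, there is $a\in J_q^i$ with $e_-+a\in\cE$.
  \end{claim}

  \begin{claimproof}
    Since $e_+$ preserves $M$, the matrix $e_-$ preserves
    $\rho(w)M=sM$. So $\cE$ contains $s^{-1}e_-s=e_-+s^{-1}[e_-,s]$.
    As $s^{-1}[e_-,s]\in S_q$, this settles the case $i=0$.

    Suppose that $a\in J_q^i$ and $e_-+a\in\cE$. The operator $\Pi(\ad
    e_0)$ preserves $\cE$ and $J_q^i$, and it fixes $e_-$. Applying
    it, we may assume that $a\in W\otimes\QQ_q$. Put
    \[c=[e_+,a]=[e_+,e_-+a]-e_0\in\cE\cap J_q^i.\]
    Let $y=t$ if $i=0$, and let $y=e_-+a$ if $i\geq1$. In either case
    $y\in\cE$, and $\ad y$ preserves $J_q^i$ and $J_q^{i+1}$.
    Moreover, $\ad y$ and $\ad e_-$ induce the same map on
    $J_q^i/J_q^{i+1}$. For $i=0$ this is the choice of $t$, and for
    $i\geq1$ it holds because $[a,J_q^i]\subset J_q^{2i}\subset
    J_q^{i+1}$. It follows that
    \[a'=\Theta(\ad y\circ\ad e_+)\bigl([y,c]\bigr)\]
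    belongs to $\cE\cap J_q^i$, and that $a'\equiv\Theta(D)Da=a$
    modulo $J_q^{i+1}$. So $a-a'\in J_q^{i+1}$ and $e_-+(a-a')\in\cE$,
    which completes the induction.
  \end{claimproof}

  Since $J$ is nilpotent, the claim gives $e_-\in\cE$. Since
  $e_\pm^n=0$ and $q>n$, we have $\exp(\lambda e_\pm)\in\cE$ for all
  $\lambda\in\ZZ_q$. These are the images under $\rho$ of the
  elementary matrices, which generate $SL_2(\ZZ_q)$.
\end{proof}

\section{Proofs of Theorems A, B and C}

We begin by showing that a homomorphism from a Grassmann space to
$\oqiso_n$ has more invariance than it is assumed to have.

\begin{thm}
  \label{thm_extend}
  Let $1\leq k<d$, and let $p$ be a prime, with $p\neq\ell$ if $d=2$.
  Let $f:Gr_k\QQ_p^d\to R(n)$ be a Borel homomorphism from $E_\Gamma$
  to $\oqiso_n$. Then for every $g\in SL_d(\QQ)$, we have $f(gx)\sim_n
  f(x)$ for almost all $x$.
\end{thm}

\begin{proof}
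  Take $\rho,A,Z$ from Theorem~\ref{thm_normal}. The set $\Gamma Zx_0$
  is conull by ergodicity, and $g$ preserves the null sets. So for
  almost every $x$ we can write $x=\gamma zx_0$ and $gx=\gamma'z'x_0$,
  with $\gamma,\gamma'\in\Gamma$ and $z,z'\in Z$. Put
  \[g'=(\gamma')^{-1}g\gamma\in SL_d(\QQ),\qquad
    h=(z')^{-1}g'z\in SL_d(\Af).\]

  We check that $\rho(h)A\approx A$. The component $h_p$ fixes $x_0$,
  and the stabilizer of $x_0$ in $SL_d$ is a parabolic subgroup, hence
  connected. So $\rho(h_p)$ fixes $V(A_p)$, by
  Theorem~\ref{thm_normal}(b). For $q\neq p$, the same statement with
  $\mathbf G=SL_d$ shows that $\rho(h_q)$ fixes $V(A_q)$. For large
  $q$ we have $h_q\in K_q=H_q$, so $\rho(h_q)$ fixes $A_q$ by
  Theorem~\ref{thm_normal}(c). Now
  Proposition~\ref{prop_completion}(b) applies.

  It follows that
  \[\rho(g')f(zx_0)\approx\rho(g'z)A=\rho(z'h)A\approx\rho(z')A
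    \approx f(z'x_0).\]
  Since $\rho(g')\in GL_n(\QQ)$, we conclude that $f(x)\sim_n
  f(zx_0)\sim_nf(z'x_0)\sim_nf(gx)$.
\end{proof}

\begin{thm}[Theorem B, part (a)]
  If $P$ contains distinct primes $p$ and $r$, then
  $\oiso_{2,P}\not\leq_B\oqiso_n$.
\end{thm}

\begin{proof}
  Take $d=2$ and $\ell\notin\{p,r\}$. For $x\in Gr_1\QQ_p^2$, define a
  $P$-local group $B(x)\in R(2)$ by
  \[B(x)_p=x+\ZZ_p^2,\qquad B(x)_r=\ZZ_r^2,\qquad
    B(x)_q=\QQ_q^2\quad(q\neq p,r).\]
  Then $B(\gamma x)=\gamma B(x)$ for $\gamma\in\Gamma$. Suppose that
  $\theta$ is a Borel reduction from $\oiso_{2,P}$ to $\oqiso_n$, and
  apply Theorem~\ref{thm_extend} to $f=\theta\circ B$ and
  $g=\diag(r,1/r)$. We obtain a generic $x$ with $f(gx)\sim_nf(x)$,
  and hence some $h\in GL_2(\QQ)$ with $hB(x)=B(gx)$.

  Comparing the largest subspaces of the completions at $p$, we see
  that $hx=gx$. Since $x$ is generic, $h=ag$ for some
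  $a\in\QQ^\times$. The completions at $r$ now give
  $ag\ZZ_r^2=\ZZ_r^2$. So $ar$ and $a/r$ are both $r$-adic units,
  which is impossible.
\end{proof}

The next proof ends with a variant of Coskey's diagonal matrix
argument \cite[\S5]{coskey}.

\begin{thm}[Theorem B, part (b)]
  If $1\leq k\leq d-2$, then $\oiso_{d,p}^k\not\leq_B\oqiso_n$.
\end{thm}

\begin{proof}
  For $x\in Gr_k\QQ_p^d$, define $B(x)\in R(d)$ by $B(x)_p=x+\ZZ_p^d$
  and $B(x)_q=\QQ_q^d$ for $q\neq p$. This group is $p$-local of
  divisible rank $k$, and $B(\gamma x)=\gamma B(x)$ for
  $\gamma\in\Gamma$. Let $U\subset Gr_k\QQ_p^d$ be the open set of
  column spaces of matrices
  $\left[\begin{smallmatrix}I_k\\v\end{smallmatrix}\right]$, where $v$
  has entries in $\ZZ_p$. For $x\in U$ we have
  \[B(x)_p=x\oplus L_0,\qquad
    L_0=\ZZ_pe_{k+1}\oplus\cdots\oplus\ZZ_pe_d.\]
  Let $g=\diag(1/p,1,\ldots,1,p)$. It acts on $U$ by multiplying the
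  first column of $v$ by $p$, and then the last row by $p$. So
  $gU\subset U$.

  Suppose that $\oiso_{d,p}^k\leq_B\oqiso_n$. As $U$ has positive
  measure, the argument of the previous proof gives a generic $x\in U$
  and $a\in\QQ^\times$ with $agB(x)=B(gx)$. Hence $gx\oplus
  agL_0=gx\oplus L_0$. Intersecting with $\QQ_pL_0$, we get
  $agL_0=L_0$. Since $2\leq k+1<d$, the matrix $ag$ multiplies
  $e_{k+1}$ by $a$ and $e_d$ by $ap$. These cannot both be $p$-adic
  units.
\end{proof}

For the other direction we use groups that vary at infinitely many
primes. Changing such a group at a single prime does not affect its
quasi-equality class, and this will supply hypothesis (iii) of
Lemma~\ref{lem_local}.

\begin{thm}[Theorem B, part (c)]
  If $P$ is infinite, then $\oqiso_{2,P}\not\leq_B^w\oiso_n$.
\end{thm}

\begin{proof}
  Take $d=2$ and $\ell=2$, and put $T=P\setminus\{2\}$. Define $C\in
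  R(2)$ by
  \[C_q=q^{-1}\ZZ_q\oplus\ZZ_q\quad(q\in T),\qquad
    C_q=\QQ_q^2\quad(q\notin T).\]
  The stabilizer of $C$ in $K$ is $H=\prod_qH_q$, where $H_q$ consists
  of the matrices that are upper triangular modulo $q$ if $q\in T$,
  and $H_q=K_q$ otherwise. This $H$ is admissible. The space $K/H$ is
  $\prod_{q\in T}\mathbb P^1(\FF_q)$, and its measure is nonatomic
  because $T$ is infinite. The map $zx_0\mapsto zC$ is a
  $\Gamma$-equivariant Borel injection from $K/H$ into the $P$-local
  groups.

  Suppose that $\theta$ is a weak Borel reduction from $\oqiso_{2,P}$
  to $\oiso_n$, and put $f(zx_0)=\theta(zC)$. Then $f$ is a
  countable-to-one Borel homomorphism from $E_\Gamma$ to $\oqiso_n$.
  Take $S,\rho,A,Z$ from Theorem~\ref{thm_normal}. Each $H_q$ is open
  in $SL_2(\QQ_q)$, so part (b) of that theorem gives
  \begin{equation}
    \label{eqn_V}
    V(A_q)\text{ is }\rho(SL_2(\QQ_q))\text{-invariant for every }q.
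  \end{equation}
  For each $z\in Z$, the groups $f(zx_0)$ and $\rho(z)A$ have the same
  completion at all large primes. After shrinking $Z$ to a Borel
  subset of positive measure, we may therefore fix $q_0$ such that
  \begin{equation}
    \label{eqn_uniform}
    f(zx_0)_q=\rho(z_q)A_q\quad\text{for all }z\in Z\text{ and }q>q_0.
  \end{equation}

  \begin{claim}
    For large $q$, the module $A_q$ is $\rho(K_q)$-invariant.
  \end{claim}

  \begin{claimproof}
    We verify the hypotheses of Lemma~\ref{lem_local} for $M=A_q$.
    Hypothesis (ii) holds for large $q$ by
    Theorem~\ref{thm_normal}(c).

    For (i), fix one $z\in Z$. By \eqref{eqn_order} and
    \eqref{eqn_uniform}, the module $\rho(z_q)A_q$ is
    $\cO_q$-invariant for large $q$. Also for large $q$, the matrix
    $\rho(z_q)$ lies in $GL_n(\ZZ_q)$ and normalizes $S_q$, so it
    normalizes $\cO_q$. Hence $A_q$ is $\cO_q$-invariant.

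    For (iii), let $w^{(q)}\in K$ have $w$ in coordinate $q$ and the
    identity elsewhere. By Lemma~\ref{lem_steinhaus}, for large $q$
    there is $z\in Z$ with $z'=zw^{(q)}\in Z$. Since $V(C_q)$ is $0$
    or $\QQ_q^2$, we have $z'C\approx zC$. So $f(z'x_0)$ and $f(zx_0)$
    are \emph{isomorphic}, say $f(z'x_0)=sf(zx_0)$ with $s\in
    GL_n(\QQ)$. On the other hand, \eqref{eqn_V} gives
    $\rho(w^{(q)})A\approx A$, and hence
    \[f(z'x_0)\approx\rho(z')A\approx\rho(z)A\approx f(zx_0).\]
    By \eqref{eqn_QE}, it follows that $s\in S^\times$. If $q>q_0$,
    then \eqref{eqn_uniform} gives $\rho(z_qw)A_q=s\rho(z_q)A_q$. Thus
    (iii) holds, with the element $\rho(z_q)^{-1}s\rho(z_q)$ of
    $S_q^\times$.
  \end{claimproof}

  By the claim and \eqref{eqn_V}, we have $\rho(z)A\approx A$ for
  every $z\in K$. So $f$ maps $Zx_0$ into the $\approx$-class of $A$,
  which is countable. Since $f$ is countable-to-one, $Zx_0$ is
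  countable. This is impossible, as it has positive measure.
\end{proof}

\begin{proof}[Proof of Theorem A]
  A torsion-free abelian group is the direct sum of its largest
  divisible subgroup and a copy of the quotient by that subgroup. So
  two groups of the same finite rank are isomorphic, or
  quasi-isomorphic, exactly when these quotients are. Adding a summand
  $\QQ^j$ does not change the quotient. Hence
  $\oiso_2\leq_B\oiso_d$ and $\oqiso_2\leq_B\oqiso_n$ for $d,n\geq2$.
  Now let $P$ be the set of all primes. Theorem B(a) gives
  $\oiso_d\not\leq_B\oqiso_n$, and Theorem B(c) gives
  $\oqiso_n\not\leq_B\oiso_d$.
\end{proof}

We turn to Theorem C, whose proof needs no ergodic theory. Let $E$ be
a countable Borel equivalence relation on $Y$. A \emph{faithful
cocycle} for $E$ is a Borel map $\beta$ from $E$ to a countable group
$\Delta$ such that $\beta(z,y)\beta(y,x)=\beta(z,x)$ whenever $x,y,z$
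are equivalent, and such that $\beta(y,x)=1$ only when $x=y$. The
following lemma is the usual skew product construction.

\begin{lem}
  \label{lem_faithful}
  If $E$ has a faithful cocycle, then $E$ is essentially free.
\end{lem}

\begin{proof}
  On $Y\times\Delta$, declare $(x,\delta)$ equivalent to $(y,\delta')$
  iff $x\mathrel{E}y$ and $\delta=\delta'\beta(y,x)$. This is a
  countable Borel equivalence relation, and by faithfulness each class
  meets each $Y\times\{\delta\}$ at most once. Enumerate $\Delta$, and
  pick from each class the point with least second coordinate. This
  gives a Borel transversal, so the quotient is a standard Borel
  space. The group $\Delta$ acts on it by
  $\delta'[x,\delta]=[x,\delta'\delta]$, and the action is free
  because $\beta(x,x)=1$. The map $x\mapsto[x,1]$ reduces $E$ to the
  orbit relation of this action.
\end{proof}

\begin{thm}[Theorem C]
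  The relation $\oqiso_n$ has a faithful cocycle. Consequently, both
  $\oqiso_n$ and its subrelation $\oiso_n$ are essentially free.
\end{thm}

\begin{proof}
  First fix a subalgebra $S$, and let $Y_S=\{A\in R_S:\cO A=A\}$. The
  cocycle $\alpha_S$ fails to be faithful because it is trivial on
  quasi-equal pairs. We repair this on $Y_S$ by recording the finitely
  many lattices that change.

  Let $\mathcal L_q$ be the set of $\cO_q$-invariant lattices in
  $\QQ_q^n$. The group $N^q=N_S\cap GL_n(\ZZ_q)$ normalizes $\cO_q$,
  so it acts on $\mathcal L_q$. Let $T_q$ be the quotient of
  $Q_S\times\mathcal L_q$ by the identifications
  \[[\alpha\bar g,L]=[\alpha,gL]\qquad(g\in N^q),\]
  where $\bar g=gS^\times$. This is a countable set, on which $Q_S$
  acts by left multiplication in the first coordinate. The map
  $L\mapsto[1,L]$ is injective. Indeed, if $[1,L]=[1,L']$, then
  $L'=gL$ for some $g\in N^q\cap S^\times$. Both $g$ and $g^{-1}$ lie
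  in $\cO_q$, so $L'=L$.

  Let $F_S$ be the free abelian group on $\bigsqcup_qT_q$, and form
  the countable group $\Delta_S=F_S\rtimes Q_S$. For $A\in Y_S$, the
  lattice $L(A_q)$ is an intersection of two $\cO_q$-modules, so we
  may put $t_q(A)=[1,L(A_q)]\in T_q$. For quasi-isomorphic $A,B\in
  Y_S$, write $\alpha=\alpha_S(B,A)$ and define
  \begin{equation}
    \label{eqn_beta}
    \beta_S(B,A)=\Bigl(\sum_q\bigl(t_q(B)-\alpha\,t_q(A)\bigr),\
    \alpha\Bigr)\in\Delta_S.
  \end{equation}

  \begin{claim}
    The map $\beta_S$ is a faithful cocycle for the restriction of
    $\oqiso_n$ to $Y_S$.
  \end{claim}

  \begin{claimproof}
    Choose $g\in N_S$ with $\bar g=\alpha$. For large $q$ we have
    $g\in N^q$ and $B_q=gA_q$, and then \eqref{eqn_decompose} gives
    \[t_q(B)=[1,gL(A_q)]=[\alpha,L(A_q)]=\alpha\,t_q(A).\]
    So the sum in \eqref{eqn_beta} is finite, and $\beta_S$ is a
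    well-defined Borel map. If $\alpha'=\alpha_S(C,B)$, then the
    cocycle identity follows from
    \[\bigl(t_q(C)-\alpha't_q(B)\bigr)
      +\alpha'\bigl(t_q(B)-\alpha\,t_q(A)\bigr)
      =t_q(C)-\alpha'\alpha\,t_q(A).\]
    Now suppose that $\beta_S(B,A)=1$. Then $\alpha=1$, so $A\approx
    B$ and $V(A_q)=V(B_q)$ for all $q$. Also $t_q(A)=t_q(B)$, so
    $L(A_q)=L(B_q)$ for all $q$. By \eqref{eqn_decompose}, all
    completions of $A$ and $B$ agree, and hence $A=B$.
  \end{claimproof}

  Finally, let $\mathcal S$ contain one subalgebra from each conjugacy
  class. Given $A\in R(n)$, let $g$ be the first element in an
  enumeration of $GL_n(\QQ)$ for which $S=\QE(gA)$ lies in $\mathcal
  S$, and put $\tau(A)=\cO gA$. Here $S$ depends only on the
  quasi-isomorphism class of $A$. By \eqref{eqn_order}, we have
  $\tau(A)\in Y_S$ and $\tau(A)\sim_nA$. In particular, the Borel map
  $\tau$ is countable-to-one. By the Lusin--Novikov theorem, there is
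  a Borel map $c:R(n)\to\ZZ$ which is injective on each fiber of
  $\tau$. Then
  \[\beta(B,A)=\bigl(\beta_S(\tau(B),\tau(A)),\ c(B)-c(A)\bigr)
    \in\Bigl(\bigoplus_{S\in\mathcal S}\Delta_S\Bigr)\times\ZZ\]
  is a faithful cocycle for $\oqiso_n$. Its restriction to $\oiso_n$
  is also faithful, so Lemma~\ref{lem_faithful} applies to both
  relations.
\end{proof}

\end{document}
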